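\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\myparagraph}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\CAR}{\textnormal{\textsc{RepExt}(\textsf{CAR})}}
\newcommand{\HCAR}{\textnormal{\textsc{RepExt}(\textsf{HCAR})}}
\newcommand{\NP}{\textnormal{\textsf{NP}}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\cp}{cp}

\title{Tight Bounds and a Dichotomy for Extending\\ Partial Circular-Arc Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
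Fiala, Rutter, Stumpf and Zeman proved that it is \NP-hard to decide whether a set of predrawn arcs extends to a circular-arc representation of a given graph, and likewise for Helly representations. We determine how hard these problems are. For $n$ vertices and $k$ predrawn arcs, both can be solved in time $2^{O(\sqrt k)}n^{O(1)}$. Neither can be solved in time $2^{o(\sqrt n)}$ unless the Exponential Time Hypothesis fails.

We also isolate the cause of the hardness. The problem for general representations is \NP-complete when the predrawn arcs form one simple pattern, called a chain, and it is polynomial when they contain no long chain. In particular, it is polynomial whenever no two predrawn arcs cover the circle.
\end{abstract}

\section{Introduction}

A \emph{circular-arc representation} of a graph $G$ assigns a closed arc of a circle to each vertex, so that two arcs meet exactly when their vertices are adjacent. It is \emph{Helly} if the arcs of every clique share a point, and \emph{normal} if no two arcs cover the circle. In the \emph{partial representation extension problem} \CAR{} we receive $G$ together with a representation $\calR'$ of an induced subgraph, whose arcs are called \emph{predrawn}. We must decide whether arcs for the other vertices can be added to obtain a representation of $G$. In \HCAR{} the result must also be Helly.

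Extension takes polynomial time for interval graphs~\cite{KKOSV}, circle graphs~\cite{CFK}, trapezoid graphs~\cite{KW} and proper circular-arc graphs~\cite{BHZ}. Klav\'ik et al.~\cite{KKOSV} asked about circular-arc graphs. Fiala, Rutter, Stumpf and Zeman~\cite{FRSZ} answered by reducing \textsc{3-Partition} to both \CAR{} and \HCAR{}. They also gave polynomial algorithms for several Helly variants, including \HCAR{} with pairwise distinct predrawn endpoints.

Their theorem leaves open how fast the two problems can be solved, and which partial representations make them hard. To our knowledge, no polynomial algorithm for \CAR{} has been given even for every fixed number of predrawn arcs. The nearest parameterized result that we know concerns a different question: Derbisz and Krawczyk~\cite{DK} decide in time $2^{O(k\log k)}n^{O(1)}$ whether some representation gives each of $k$ specified cliques a common point.

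\myparagraph{Our results.}
A family of $q$ arcs is a \emph{chain of length $q$} if the circle can be cut open so that the closures of their \emph{complements} become intervals $[a_1,b_1],\dots,[a_q,b_q]$ with
\[
a_i<a_{i+1}\le b_i<b_{i+1}\qquad\text{and}\qquad b_i<a_{i+2}
\]
for all applicable $i$. Our first result strengthens the hardness theorem of~\cite{FRSZ}. Throughout, $n=|V(G)|$, and ETH is the Exponential Time Hypothesis.

\begin{theorem}\label{thm:hard}
\CAR{} and \HCAR{} are \NP-complete, and under ETH have no $2^{o(\sqrt n)}$-time algorithm, even if the predrawn arcs form a single chain. For \CAR{}, the chain may be required to have pairwise distinct endpoints.
\end{theorem}

Most of the paper is devoted to matching algorithms. Let $k$ be the number of predrawn arcs. We use three finer parameters, each at most $k$:
\begin{compactitem}
\item $\tau$ is the largest number of predrawn arcs of which every two cover the circle;
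\item $\lambda$ is the largest length of a chain of predrawn arcs;
\item $\sigma$ is the number of points at which one predrawn arc ends and another begins.
\end{compactitem}

\begin{theorem}\label{thm:car}
\CAR{} can be solved in time $2^{O(\sqrt\tau)}n^{O(1)}$, and also in time $n^{\lambda+O(1)}$. In particular, it is polynomial when the partial representation is normal.
\end{theorem}

\begin{theorem}\label{thm:hcar}
\HCAR{} can be solved in time $2^{O(\sqrt{\min\{\tau,\sigma\}})}n^{O(1)}$.
\end{theorem}

Neither theorem restricts the graph or forbids shared endpoints. By Theorem~\ref{thm:hard}, the square roots are optimal under ETH. The polynomial solvability of \HCAR{} with distinct endpoints~\cite{FRSZ} is contained in the case $\sigma=0$. The first two theorems also yield a dichotomy.

\begin{corollary}
Let $\mathcal K$ be a class of finite arc families with pairwise distinct endpoints, closed under deletion of arcs and homeomorphisms of the circle. Restricted to $\calR'\in\mathcal K$, the problem \CAR{} is \NP-hard if $\mathcal K$ contains arbitrarily long chains, and polynomial otherwise.
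\end{corollary}

Indeed, all chains of a given length with distinct endpoints are homeomorphic. So in the first case $\mathcal K$ contains all of them, and in the second case $\lambda$ is bounded.

Our reduction reuses the idea of~\cite{FRSZ} that long predrawn arcs force the leaves of a star to occupy distinct marked points. Theorem~\ref{thm:car} builds on Hsu's normalized representations~\cite{Hsu}, whose structure was described by Krawczyk~\cite{Kra}, and on McConnell's interval matrices~\cite{McC}. Combining normalization, modular decomposition and \textsc{2-Sat} in an extension algorithm follows the work of Krawczyk and Walczak on trapezoid graphs~\cite{KW}. We show that on the circle all choices can be handled in polynomial time except for the order of certain interchangeable pieces, and that their total size matters only when it is $O(\tau)$.

\section{Preliminaries}

\myparagraph{Predrawn arcs.}
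An arc runs clockwise from its \emph{tail} to its \emph{head}. It may be a single point, but not the whole circle. Let $P\ne\emptyset$ be the set of predrawn vertices. For $v\in P$, we write $I_v$ for its arc and $C_v$ for the open complement of $I_v$. Two arcs cover the circle exactly when their complements are disjoint. Both $\tau$ and $\lambda$ can be computed in polynomial time by guessing a first arc and applying dynamic programming around the circle.

In the algorithms, the circle is $\mathbb R/m\mathbb Z$ with $m\le 2k$, and the predrawn endpoints are exactly the integers. The open arc $(i,i+1)$ is \emph{cell} $i$.

\myparagraph{Edge classes.}
A \emph{module} of a graph is a vertex set $M$ such that each other vertex is adjacent to all of $M$ or to none of it. A \emph{co-component} is a component of the complement. The \emph{edge classes} are the classes of the equivalence generated by relating the two edges of every induced three-vertex path. All edges between two given co-components clearly lie in one class. Gallai~\cite{Gal} proved that if a graph with at least two vertices and its complement are both connected, then its maximal proper modules partition the vertices, and all edges between different parts lie in one class.

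\myparagraph{Median-closed relations.}
On tuples, the operations $\wedge$ (minimum), $\vee$ (maximum), $\med$ (median of three) and $\lfloor\cdot\rfloor$ act coordinatewise. The relations $\le$ and $<$ are also meant in every coordinate. A relation over $\{0,\dots,m\}$ is \emph{median-closed} if it is closed under $\med$.

The relation $x\le y$ and all unary relations are median-closed. So is every binary relation that is preserved by decreasing the first coordinate and increasing the second. Indeed, one of any three pairs has its first coordinate at least the median and its second at most the median.

\begin{lemma}\label{lem:median}
A system of explicitly given median-closed constraints of arity at most four can be solved in polynomial time. Every projection of its solution set is median-closed.
\end{lemma}

\begin{proof}
Encode a variable $x$ by the truth values of $x\ge1,\dots,x\ge m$. The median becomes the Boolean majority. A Boolean relation closed under majority is defined by the clauses of size at most two that it satisfies~\cite{Sch}, so we obtain an instance of \textsc{2-Sat}. The second claim is immediate.
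\end{proof}

\myparagraph{Merging queues.}
Suppose that objects must be placed side by side on a line divided into polynomially many sites, and that we know the ranges of sites into which each object fits. Suppose also that the objects are partitioned into ordered \emph{queues} of lengths $n_1,n_2,\dots$, whose orders must be respected. Then we can find all ranges into which the whole collection fits in time $\prod_s(n_s+1)$ times a polynomial. We solve the problem for every choice of one prefix of each queue, by trying which queue supplies the last object and where that object starts. We will use the implication
\begin{equation}\label{eq:partitions}
\sum_s s\,n_s\le A\quad\Longrightarrow\quad\prod_s(n_s+1)=2^{O(\sqrt A)}.
\end{equation}
It holds because the product counts distinct partitions of integers not exceeding $A$, and there are $2^{O(\sqrt A)}$ such partitions~\cite{HR}.

\section{Complexity}

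\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Both problems are in \NP, since an extension is described by the order of its endpoints and the Helly property can be tested in polynomial time.

We reduce from satisfiability of formulas with clauses of size at most three in which each literal occurs at most twice. Let $\nu$ be the total number of variables and clauses. This problem is \NP-hard and has no $2^{o(\nu)}$-time algorithm under ETH. To see this, use the sparsification lemma~\cite{IPZ} and replace the occurrences of each variable by new variables linked by a cycle of implications.

\myparagraph{Construction.}
Number the variables and clauses $1,\dots,\nu$ and put $c_j=3(\nu+j)$. For each $j$ we create a \emph{group} of \emph{bins} of size $c_j$. A variable has one bin for each of its two literals. A clause has one bin for each occurrence of a literal in it. Arrange all bins in a row so that the bin of each literal is next to the bins of its at most two occurrences. Identify the bins with consecutive blocks of integers, of the given sizes, that partition $\{1,\dots,L\}$. Then $L=O(\nu^2)$.

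Fix $\delta\in\{0,\frac14\}$. On a circle of length $L+3$, predraw pairwise adjacent vertices $u_0,\dots,u_L$, where the arc of $u_i$ has complement $C_i=(i-\delta,i+1+\delta)$. These arcs form a chain, and their endpoints are distinct if $\delta=\frac14$. Add the following vertices, none of them predrawn.
\begin{compactitem}
\item A \emph{separator} $x_i$ for $i=0$ and for each $i$ that is the last integer of a bin.
\item For each $x_i$ between the bin of a literal and the bin of one of its occurrences, two vertices $y_i,z_i$ and the edges $x_iz_i$ and $z_iy_i$.
\item For each group $j$, as many stars as it has bins. One is \emph{large} and has $c_j$ leaves. The others have $c_j-2$ leaves.
\item A vertex $w$ adjacent to all vertices in this list except $x_0$ and $x_L$.
\end{compactitem}
Join every vertex in the list to all of $u_0,\dots,u_L$, except that $x_i$ is not adjacent to $u_i$. The graph has $O(\nu^2)$ vertices. It thus suffices to show that any extension yields a satisfying assignment, and that a satisfying assignment yields an extension that is Helly when $\delta=0$.

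\myparagraph{From an extension to an assignment.}
The arc of $x_i$ lies in $C_i$, so the separators appear in their natural order. The arc of $w$ avoids $x_0$ and $x_L$ but meets the other separators. Hence every star and every $y_i$ lies between the two separators bounding some bin, and we say that it is \emph{in} that bin. Because of $z_i$, the vertex $y_i$ is in one of the two bins next to $x_i$.

An arc between consecutive separators $x_i$ and $x_{i'}$ is contained in $(i-\delta,i'+1+\delta)$. If it contains none of $i+1,\dots,i'$, then it lies in some $C_l$ and misses $u_l$. Therefore each leaf and each $y_i$ contains an integer of its bin. These integers are distinct, since the vertices are pairwise nonadjacent.

As $2(c_1-2)>c_\nu$, each bin holds at most one star, and hence exactly one. As $c_j-2>c_{j-1}$, downward induction on $j$ shows that the stars of group $j$ occupy the bins of group $j$. A bin with a large star has no room for any $y_i$.

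Declare a literal false if its bin holds a large star. This defines an assignment. The large star of a clause is in the bin of an occurrence of some literal. The corresponding $y_i$ must then be in the bin of that literal, so the literal is true.

\myparagraph{From an assignment to an extension.}
Draw $x_i$ as the point $i+\frac12$. Assign to $y_i$ whichever of $i,i+1$ is in the bin of its literal if that literal is true, and the other one if it is false. Put the large star of a variable into the bin of its false literal, and the large star of a clause into the bin of a true occurrence. These bins contain no $y_i$. Every other bin of group $j$ has $c_j-2$ consecutive unused integers and receives one of the remaining stars of that group.

Draw a leaf or $y_i$ assigned to the integer $l$ as $[l-\frac13,l+\frac13]$. Draw each star center as the convex hull of its leaves, each $z_i$ as the hull of $x_i$ and $y_i$, and $w$ as $[\frac23,L+\frac13]$. This is an extension.

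Let $\delta=0$. A clique containing a separator has that separator as a common point. In any other clique, the vertices that are not predrawn belong to a set $\{w,z_i,y_i\}$ or to a set consisting of $w$, a center and one of its leaves. Their arcs share an integer, and every predrawn arc contains every integer. So the extension is Helly.
\end{proof}

\section{Circular-Arc Graphs}

We may assume that $G$ is not complete and that we have some circular-arc representation of it~\cite{McC}. We first turn the problem into one about intervals with prescribed pairwise relations, and then solve that problem by dynamic programming.

\subsection{Chord diagrams}

Obtain $G_0$ from $G$ by deleting the universal vertices and keeping one representative of each class of \emph{twins}, that is, vertices with equal closed neighborhoods. The graph $G_0$ has no twins and no universal vertices. A representation of $G_0$ is \emph{normalized} if its endpoints are distinct and all adjacent $u,w$ satisfy the following.
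\begin{compactenum}[(N1)]
\item If $N[u]\subseteq N[w]$, then the arc of $w$ contains the arc of $u$.
\item If no vertex outside $N[u]$ is equal or adjacent to a vertex outside $N[w]$, then the two arcs cover the circle.
\end{compactenum}
The converse implications hold in every representation. The next lemma is due to Hsu~\cite{Hsu}; we include a short proof.

\begin{lemma}\label{lem:normalize}
Every representation of $G_0$ can be made normalized in polynomial time by enlarging its arcs.
\end{lemma}

\begin{proof}
Suppose that $u,w$ violate (N2). The complements of their arcs meet and do not cover the circle. They are not nested, since $u$ and $w$ each have a non-neighbor but have none in common. So we may write them as $(a,b)$ and $(a',b')$ with $a<a'<b<b'$. Every arc inside the first starts no later than $a'$ and is disjoint from every arc inside the second, so it lies to the left of those arcs. For a suitable $x$, we can therefore shrink the complements to $(a,x)$ and $(x,b')$ without changing the graph. The number of covering pairs grows, so repetition establishes (N2).

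Next, simultaneously replace the arc of each $w$ by the union of the arcs of all $u$ with $N[u]\subseteq N[w]$. This preserves the graph and gives (N1). Finally, extend both ends of every arc by tiny amounts that strictly increase along a linear extension of neighborhood inclusion.
\end{proof}

The two endpoints of $w\in V(G_0)$ form a \emph{chord}. It has two open \emph{sides}: the interior $w^+$ of the arc and its complement $w^-$. The side opposite to $X$ is denoted by $X^*$. Inclusion between sides is the same partial order $\preceq$ in all normalized representations. Two chords \emph{cross} if no side of one is included in a side of the other. This defines the \emph{crossing graph}. A \emph{diagram} is a placement of the chords and their sides, with distinct non-integer endpoints, in which inclusion is exactly $\preceq$.

For a non-universal $v\in P$, let $\hat v$ be the side $w^+$ of its representative $w$. An open arc \emph{contains} $I_v$, \emph{misses} $I_v$, or otherwise \emph{cuts} $I_v$; we call this its \emph{status} for $v$. A side $X$ is \emph{required} to contain $I_v$ if $\hat v\preceq X$, to miss $I_v$ if $\hat v\preceq X^*$, and to cut $I_v$ in all other cases, including when $v$ is universal. A diagram is \emph{valid} if every side has all its required statuses.

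\begin{lemma}\label{lem:valid}
$\calR'$ is extendable if and only if there is a valid diagram.
\end{lemma}

\begin{proof}
Given an extension, represent each vertex of $G_0$ by the union of the arcs of its twin class, and apply Lemma~\ref{lem:normalize}. By the last step of its proof, we may assume that the endpoints are non-integers and that $I_v\subseteq\hat v$ for every non-universal $v\in P$. It remains to show that $I_v\subseteq X$ implies that $v$ is not universal and $\hat v\preceq X$. If $X=w^-$, then $w\notin N[v]$, and the claim follows. If $X=w^+$, then $N[v]\cap V(G_0)\subseteq N[w]$. Hence $v$ is not universal, and (N1) applies.

Conversely, take a valid diagram. Draw each missing non-universal vertex as the closure of $w^+$, where $w$ is its representative. The order $\preceq$ gives the right intersections among these arcs, and validity gives the right intersections with the predrawn arcs. Draw each missing universal vertex as the complement of a tiny open arc that contains no endpoint.
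\end{proof}

A set of chords is \emph{anchored} if it contains the chord of some $\hat v$, and \emph{floating} otherwise. We next find a place at which to cut the circle.

\begin{lemma}\label{lem:cut}
In polynomial time we can delete some floating chords without affecting the existence of a valid diagram, and list $O(n)$ ways of choosing one side of each remaining chord, with the following property. Every valid diagram of the remaining chords has a point $p$, neither an integer nor an endpoint, that avoids all sides of one listed choice.
\end{lemma}

\begin{proof}
The \emph{sign} of a crossing pair records which of the two possible cyclic orders its four endpoints have. Suppose that a chord crosses two non-crossing chords, with sides $X\preceq X'$. Its endpoint in $X$ is also its endpoint in $X'$. Hence one sign determines all signs in its edge class of the crossing graph.

Suppose that we know the signs of all edges leaving some nonempty proper set $Q$ of chords. Fix an endpoint $e'$ of a chord outside $Q$. Let $e$ be the first endpoint of $Q$ clockwise from $e'$, and take $p$ just before $e$. Then $p$ is on the same side as $e'$ of every chord in $Q$, and on the same side as $e$ of every other chord. Once we guess $e$, all these sides are known. It therefore suffices to find $Q$ with at most two possibilities for the signs of the edges leaving it.

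If the crossing graph is disconnected, take a component. If it and its complement are connected, take a maximal proper module and use Gallai's theorem.

Suppose finally that there are several co-components. Both sides of each chord in a floating co-component are required to cut every $I_v$. If there are such chords, keep one and delete the others. To restore them in a valid diagram, replace the kept chord by pairwise crossing chords very close to it, one for each floating co-component. Then replace each of these by a thin diagram of its co-component. Such a diagram exists: in any diagram of $G_0$, some chord crosses the whole co-component, and we can squeeze the two sides of that chord into two tiny arcs.

If only one chord remains, we are done. Otherwise let $Q$ be an anchored co-component. If the chords of $\hat u$ and $\hat v$ cross, then $\calR'$ determines their sign. Indeed, suppose that the tail of $\hat u$ lies in $\hat v$. Since $I_v\not\subseteq\hat u$, the arc $I_v$ starts before $\hat u$ in the interval $\hat u\cup\hat v$. Since $u$ and $v$ are adjacent, $I_v$ contains the tail of $I_u$, while $I_u$ does not contain the tail of $I_v$. For the other sign the roles are exchanged. Thus all signs between $Q$ and the other anchored co-components are known, and the floating co-component, if there is one, contributes two possibilities.
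\end{proof}

\subsection{Layouts on a line}

We try every choice from Lemma~\ref{lem:cut} and every cell for $p$. After renumbering, we may assume that $p=\frac12$, and we work on the line $\Lambda=(\frac12,m+\frac12)$ with cells $0,\dots,m$. Let $\calX$ be the set of chosen sides, which we now call \emph{elements}. We discard the choice if $X^*\preceq Y$ for some $X,Y\in\calX$. Otherwise $\preceq$ prescribes, for distinct $X$ and $Y$, whether $X$ contains $Y$, is contained in $Y$, is disjoint from $Y$, or crosses $Y$.

A \emph{position} is an open interval $(t,h)$ with non-integer endpoints in $\Lambda$. We also treat it as a pair of numbers. A \emph{layout} of a set of elements gives them positions with distinct endpoints and the prescribed relations. We identify an element with its position, so $X<Y$ means that $X$ both starts and ends earlier than $Y$. Given such pairwise relations, McConnell's algorithm for interval matrices~\cite{McC} (see also~\cite{KKV}) finds a layout in polynomial time, or reports that none exists. We fix a \emph{reference layout} of $\calX$, or discard the choice.

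\myparagraph{Frames.}
For a non-universal $v\in P$, let $X_v$ be the chosen side of its chord. Call $v$ \emph{inner} if $X_v=\hat v$, and \emph{outer} otherwise. The \emph{frame} of an inner $v$ is $F_v=I_v$; we discard the guess if $p\in I_v$. The frame $F_v$ of an outer $v$ is the component of $\Lambda\setminus I_v$ that contains $X_v$ in the diagram we seek.

There are at most two possibilities for all frames together. Only outer vertices with $p\notin I_v$ are in question. They are pairwise adjacent, since their sides $\hat v$ contain $p$. So their intervals $I_v$ share a point $x$. Each such $X_v$ lies to the left or to the right of $x$. If $X_u$ and $X_v$ are both to the left and $X_u$ ends no later than $X_v$, then $X_u$ misses $I_v$, so $X_u\preceq X_v$. The right side is symmetric. Hence two of these elements are on the same side exactly when they are comparable under $\preceq$, and one frame determines the others. We try both possibilities.

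A position is \emph{allowed} for $X$ if it has the required statuses and lies in $F_v$ whenever $X=X_v$ with $v$ outer. This depends only on the cells of its endpoints. A layout is \emph{valid} if all its positions are allowed. Our task is now to decide whether $\calX$ has a valid layout. Note that no element is required to contain $I_v$ for an outer $v$. Let $f_v=(\ell_v,r_v)$ be the pair of ends of $F_v$.

\begin{lemma}\label{lem:positions}
Let $v\in P$. In \textnormal{(b)--(d)}, the vertices $u,v\in P$ are non-universal.
\begin{compactenum}[\upshape(a)]
\item The positions with a given status for $v$ are closed under $\wedge$ and $\vee$.
\item Let $q$ be an allowed position of an element not disjoint from $X_v$. Let the position $q'$ arise by moving each coordinate of $q$, if at all, towards the corresponding coordinate of $f_v$ without reaching it. Then $q'$ and $q$ have the same status for $v$, and $q\subseteq F_v$ implies $q'\subseteq F_v$.
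\item In a valid layout, $Y<X_v$ implies $Y<f_v$, and $Y>X_v$ implies $Y>f_v$.
\item In a valid layout, $X_v<X_u$ implies $\ell_v+r_v<\ell_u+r_u$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) If two positions are comparable under $\le$, there is nothing to prove. Otherwise they are nested, and their minimum and maximum lie between them under inclusion.

(b) The interval $q=(t,h)$ meets $F_v$, so $t<r_v$ and $h>\ell_v$. The move preserves these inequalities, as well as the comparisons of $t$ with $\ell_v$ and of $h$ with $r_v$. This settles the last claim, and the status for inner $v$. Let $v$ be outer. An interval meeting $F_v$ misses $I_v$ exactly when it lies in $F_v$, and this is unchanged. Moreover, $q'\subseteq q\cup F_v$, so $q'$, like $q$, does not contain $I_v$.

(c) Let $Y=(t,h)<X_v$. If $v$ is inner, then $t<\ell_v$; as $Y$ must not contain $I_v$, also $h<r_v$. If $v$ is outer, then $h<r_v$; as $Y$ must not miss $I_v$, also $t<\ell_v$. The other implication is symmetric.

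(d) By (c), $X_v<f_u$ and $f_v<X_u$. This gives $\ell_v<\ell_u$ if $v$ is outer or $u$ is inner. It gives $r_v<r_u$ if $v$ is inner or $u$ is outer. So we are done if the two have the same type. Suppose that $v$ is inner and $u$ is outer. If $\ell_u<\ell_v$, then $I_v\subseteq F_u$, so $u,v$ are nonadjacent and $X_v\preceq X_u$, a contradiction. Thus $\ell_v\le\ell_u$ and $r_v<r_u$. The remaining case is symmetric.
\end{proof}

\subsection{The structure of layouts}

A set $M\subseteq\calX$ is a \emph{module} if every other element has the same prescribed relation to all members of $M$. A \emph{bundle} is a nonempty module with no two disjoint members. In a layout of a bundle, all tails precede all heads. We write $\lo(M)$ and $\hi(M)$ for the minimum and maximum of its positions. The next two lemmas are essentially the part of McConnell's theory of $\Delta$-modules~\cite{McC} that we need. We prove them directly.

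\begin{lemma}\label{lem:bundles}
The maximal bundles partition $\calX$ and can be found in polynomial time. In every layout, the tails of a maximal bundle form a run of consecutive endpoints, and so do its heads.
\end{lemma}

\begin{proof}
If bundles $M,M'$ share an element $Z$, their union is a module. It is a bundle, because each $X\in M\setminus M'$ relates to all of $M'$ as it does to $Z$. This gives the partition. Two elements are in the same part exactly when the smallest module containing them is a bundle, which is easy to test.

Let $M$ be a maximal bundle. Its \emph{tail range} and \emph{head range} are the convex hulls of its tails and of its heads. Suppose that $Y\notin M$ has an endpoint in the tail range. This endpoint lies in the member $X$ that starts first, but not in the member $X'$ that starts last. As $M$ is a module, $Y$ must cross both. Its other endpoint thus lies in $X'\setminus X$, within the head range. Symmetrically, an element with an endpoint in the head range has one in the tail range. Adding all such elements to $M$ gives a bundle, since no remaining element has an endpoint in either range. By maximality, there are none.
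\end{proof}

Choose one representative of each maximal bundle. The representatives have no bundle of size at least two among themselves, as it would give a larger bundle of $\calX$. A \emph{component} is a component of their crossing graph. A \emph{gap} of a component is the space between two of its consecutive endpoints.

\begin{lemma}\label{lem:rigid}
The order of the endpoints of a component $Q$ is the same in all layouts, up to reflection. Different gaps of $Q$ are covered by different nonempty subsets of $Q$.
\end{lemma}

\begin{proof}
Take two layouts of the representatives. Color a crossing pair in $Q$ red if its order is the same in both, and blue otherwise. Every induced three-vertex path is monochromatic: its ends are on the same side of its middle element if they are nested, and on opposite sides if they are disjoint.

Suppose that both colors occur. Then they occur at one vertex, and hence in one triangle. After reflecting a layout if necessary, this triangle has one blue edge, whose ends are joined in red to an element $Z$. These ends lie on the same side of $Z$, say before it. Let $U$ consist of the elements that cross $Z$ and precede it in both layouts. Let $M$ be the component of the blue graph on $U$ that contains our blue edge. Its members all contain the tail of $Z$. We obtain a contradiction by showing that each representative $W\notin M$ has the same relation to the two ends of any blue edge $XX'$ in $M$, so that $M$ is a bundle of representatives.

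Suppose that $W$ crosses $X$ but not $X'$. The induced path $X'XW$ makes $XW$ blue. As $XZ$ is red, $W$ crosses $Z$. The induced path $X'ZW$ makes $ZW$ red. If $W$ followed $Z$, then $XW$ would be red. Thus $W\in U$, and so $W\in M$, a contradiction.

Suppose that $W$ crosses neither but relates differently to them. Then it lies inside one and is disjoint from the other, say $W\subseteq X\setminus X'$. In the layout with $X<X'$, this makes $W$ disjoint from $Z$. In the other layout it puts $W$ inside $Z$, which is again a contradiction.

Hence, up to reflection, the order of every crossing pair in $Q$ is fixed. Consider any connected subset $Q'\subseteq Q$. Each of its gaps is covered. If two gaps were covered by the same members, then the members lying between them would cross none of the others, contrary to connectivity. Now add the elements of $Q$ one at a time, each crossing an earlier one. For each new endpoint we know which earlier elements cover it. This determines its gap, and an uncovered tail or head must come first or last, respectively. So the whole order is determined.
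\end{proof}

A representative outside $Q$ crosses no member of $Q$, so its two endpoints are covered by the same prescribed subset of $Q$. It follows that the components are nested in one another's gaps in the same way in all layouts. The \emph{block} of $Q$ is the union of the maximal bundles represented in $Q$ or inside its gaps. In any layout, the union of the intervals of a block is an interval, its \emph{span}.

The content of a gap is a disjoint union of maximal blocks, and so is $\calX$ itself. We call each such collection a \emph{family} and its blocks \emph{siblings}. Siblings have disjoint spans and can be permuted freely in a layout, validity aside. Every block, and the union of every family, is a module. In particular, the maximal bundles of a block are maximal bundles of $\calX$, so both lemmas apply to layouts of a single block as well.

\subsection{Placing a bundle}

For a bundle $M$, let $\Fit(M)$ be the set of all $(x,y)$ with $x,y\in\{0,\dots,m\}^2$ such that some valid layout of $M$ satisfies
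\[
x\le\lfloor\lo(M)\rfloor\qquad\text{and}\qquad\lfloor\hi(M)\rfloor\le y .
\]
This relation of arity four records which cells can accommodate the two runs of $M$.

\begin{lemma}\label{lem:fit}
$\Fit(M)$ is median-closed and can be computed in polynomial time.
\end{lemma}

\begin{proof}
For a single element, the allowed positions are closed under $\wedge$ and $\vee$ by Lemma~\ref{lem:positions}(a). They are therefore closed under medians, and the claim follows.

Let $|M|\ge2$. The layouts of $M$ correspond to pairs of linear orders whose intersection is $\preceq$. Gallai's modular decomposition~\cite{Gal}, which is computable in polynomial time, partitions $M$ into smaller bundles, its \emph{children}. In every layout of $M$, the tails of a child form a run, and so do its heads. Call the order of these runs the \emph{pattern}. One of the following holds.
\begin{compactenum}[(i)]
\item The children are pairwise nested, and there is one pattern.
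\item Every child crosses another child. There are exactly two patterns, and they order every crossing pair of children oppositely.
\item The children cross pairwise, and every linear order of them gives a pattern.
\end{compactenum}

We proceed by induction. For a pattern $\pi$, define $\Fit_\pi$ like $\Fit(M)$, using only layouts with pattern $\pi$. Introduce a first and a last cell for each run. Require these cells to increase weakly along $\pi$, to respect the bounds $x,y$, and to satisfy $\Fit(B)$ for each child $B$. The system is solvable exactly when $(x,y)\in\Fit_\pi$, because valid layouts of the children can be combined by moving endpoints within their cells. By Lemma~\ref{lem:median}, $\Fit_\pi$ is median-closed and computable in polynomial time. This settles (i). The main point is the following.

\myparagraph{Claim.} Suppose that every anchored child belongs to a crossing pair of children that the patterns $\pi$ and $\pi'$ order oppositely. Then $\Fit_\pi\cup\Fit_{\pi'}$ is median-closed.

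\smallskip
By symmetry, it suffices to consider valid layouts $D_1,D_2$ with pattern $\pi$ and $D_3$ with pattern $\pi'$. Let $a_i$ and $b_i$ be $\lo(M)$ and $\hi(M)$ in $D_i$. Since the median is monotone, we only need to show that the median of the tuples $(\lfloor a_i\rfloor,\lfloor b_i\rfloor)$ belongs to $\Fit_\pi$. Put
\[
a=a_3\wedge(a_1\vee a_2),\qquad b=b_3\vee(b_1\wedge b_2).
\]
These are positions with $a\le b$. Replace every position $q$ of $D_1$ by $(q\vee a)\wedge b$. This weakly preserves the order of the tails and the order of the heads, and it keeps every tail before every head. Break ties within cells according to $D_1$. We obtain a layout $D_4$ with pattern $\pi$, and we check that it is valid.

If $v\in P$ is universal or $X_v\notin M$, then all elements of $M$ have the same required status for $v$. The new positions are built from positions of $D_1,D_2,D_3$ by $\wedge$ and $\vee$, so they have this status too.

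If $X_v\in M$, choose $Y\in M$ that crosses $X_v$ and is ordered oppositely to it by $\pi$ and $\pi'$. Lemma~\ref{lem:positions}(c) gives
\[
a_1,a_2<f_v<b_3\qquad\text{or}\qquad a_3<f_v<b_1,b_2.
\]
Either way, $a<f_v<b$. Thus coordinates move only towards $f_v$ and do not reach it, and Lemma~\ref{lem:positions}(b) applies.

So $D_4$ is valid, and $(\lfloor a\rfloor,\lfloor b\rfloor)\in\Fit_\pi$. Finally,
\[
\med(a_1,a_2,a)=\med(a_1,a_2,a_3),\qquad \med(b_1,b_2,b)=\med(b_1,b_2,b_3).
\]
Since $\Fit_\pi$ is median-closed, the claim follows. It settles (ii).

\smallskip
In case (iii), Lemma~\ref{lem:positions}(d) leaves at most one order $B_1,\dots,B_s$ for the anchored children. All elements of floating children have the same allowed positions. In a valid layout we can therefore redraw all floating children, consecutively and in a fixed order, very close to the former position of one of their elements. So only the patterns $\pi_0,\dots,\pi_s$ matter, where $\pi_j$ puts the floating children after exactly $j$ anchored ones. We are done if $s=0$ or no child is floating. If $\Fit_{\pi_j}=\emptyset$ for all $0<j<s$, then $\Fit(M)=\Fit_{\pi_0}\cup\Fit_{\pi_s}$, and the claim applies.

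Otherwise, fix a valid layout with a pattern $\pi_j$, $0<j<s$. Let $q_0$ be the position in it of an element of a floating child. We show that $\Fit(M)=\Fit_{\pi_j}$. Take any valid layout $D$ and set
\[
q=(q_0\vee\hi(B_j))\wedge\lo(B_{j+1}),
\]
where $\hi$ and $\lo$ refer to $D$. Then $\hi(B_j)\le q\le\lo(B_{j+1})$. The position $q$ is allowed for the elements of the floating children. For $v$ universal or $X_v\notin M$, this follows from Lemma~\ref{lem:positions}(a). Suppose that $X_v\in B_i$ with $i\le j$. Part (c) gives $f_v<q_0$ and $f_v<\lo(B_{j+1})$, so $f_v<q\le Y$ for any $Y\in B_{j+1}$. As $Y$ cuts $I_v$, so does $q$, by part (b). The case $i>j$ is symmetric. We can thus move all floating children of $D$ close to $q$, between $B_j$ and $B_{j+1}$. This neither decreases $\lo(M)$ nor increases $\hi(M)$.

The decomposition has $O(n)$ nodes, and we examine $O(n)$ patterns at each. The total time is polynomial.
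\end{proof}

\subsection{Placing blocks}

For a block or a family $T$, let $\Range(T)$ be the set of pairs $(a,b)$ such that $T$ has a valid layout with all endpoints in the cells $a,\dots,b$. This relation is preserved by decreasing $a$ and increasing $b$, so it is median-closed.

\begin{lemma}\label{lem:block}
Given $\Range$ for the families in the gaps of a component $Q$, we can compute $\Range$ for the block of $Q$ in polynomial time.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:bundles} and~\ref{lem:rigid}, the runs of the bundles of $Q$ are ordered as in the reference layout or its reflection. Try both orders and every pair $(a,b)$. Introduce a first and a last cell for each run, increasing weakly from at least $a$ to at most $b$. Impose $\Fit$ on the four variables of each bundle. For each nonempty gap, impose $\Range$ of its family on the two variables bounding it. As before, the system is solvable exactly when the desired layout exists. Lemmas~\ref{lem:median} and~\ref{lem:fit} let us solve it.
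\end{proof}

The next step is the only one that may take superpolynomial time.

\begin{lemma}\label{lem:family}
Given $\Range$ for each sibling in a family, we can compute $\Range$ for the family in time $\min\{2^{O(\sqrt\tau)},n^\lambda\}\cdot n^{O(1)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:positions}(d), the anchored siblings have at most one possible order, so they form one queue. If at most one sibling is floating, we merge two queues and are done. Assume that there are at least two.

Consider an element of a floating sibling. It contains no $X_v$, since $X_v$ would then belong to the same block. Moreover, each $X_v$ lies in an anchored sibling or outside the family, and so it relates in the same way to all such elements. Hence there is a set $P_0\subseteq P$ such that all of them must cut $I_v$ for $v\in P_0$ and miss $I_v$ for $v\notin P_0$. For a floating sibling $T$, let $\alpha(T)$ be the largest number of pairwise disjoint elements in $T$. Let $A$ be the sum of these numbers.

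\myparagraph{Floating siblings with equal $\alpha$ are interchangeable.}
Take a valid layout, and let $\alpha(T)=\alpha(T')=s$. Choose $s$ disjoint intervals of $T$ and shrink them slightly, keeping each endpoint in its cell. The intervals of $T'$ can be pierced by $s$ points. Map the layout of $T'$ increasingly into the span of $T$, stretching small neighborhoods of these points onto the $s$ chosen intervals and keeping endpoints off the integers.

Each new interval meets $I_v$ for all $v\in P_0$. It does not contain $I_v$, because $I_v$ also meets the old span of $T'$. It misses the other predrawn arcs, as the span of $T$ does. Hence it is allowed. In the same way we map $T$ into the old span of $T'$.

Call the family \emph{small} if $A\le3\tau+2$ and $\alpha(T)\le\lambda+1$ for every floating sibling $T$. For a small family, we use one further queue for each value of $\alpha$. By~\eqref{eq:partitions}, and because there are at most $\lambda+1$ such queues, merging takes the claimed time.

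\myparagraph{Families that are not small.}
In a valid layout, call a non-integer point \emph{free} if it lies in the span of a floating sibling and in $I_v$ for every $v\in P_0$. If there is a free point, we can redraw all floating siblings side by side in a tiny neighborhood of it, in any fixed order. We show that a family with a valid layout without a free point is small. For all other families, a single queue of floating siblings then suffices.

Suppose that there is no free point. Choose disjoint intervals $Y_1<\dots<Y_A$ from the floating siblings. For each $i=2,5,8,\dots$ with $i<A$, some $C_v$ with $v\in P_0$ meets $Y_i$. It contains neither $Y_{i-1}$ nor $Y_{i+1}$, so it lies within their convex hull. We obtain $\lfloor A/3\rfloor$ pairwise disjoint complements. Thus $A\le3\tau+2$.

Now choose disjoint intervals $Y_1<\dots<Y_s$ from one floating sibling, where $s\ge2$. The closed interval from the tail of $Y_2$ to the tail of $Y_s$ lies in its span. It is therefore covered by the closures of the sets $C_v$ with $v\in P_0$. Take a minimal subcover. No member contains any $Y_i$. So each member lies within the hull of $Y_1\cup Y_s$ and contains at most one of the tails of $Y_2,\dots,Y_s$. The subcover thus has at least $s-1$ members, and by minimality the corresponding arcs form a chain. Hence $s\le\lambda+1$.
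\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:car}]
The algorithm has three steps.
\begin{compactenum}
\item Compute $G_0$ and $\preceq$, and apply Lemma~\ref{lem:cut}.
\item For every listed choice of sides, cell for $p$ and choice of frames, find a reference layout, the maximal bundles and the blocks. Compute $\Fit$ for the bundles by Lemma~\ref{lem:fit}.
\item Compute $\Range$ from the innermost blocks outwards by Lemmas~\ref{lem:block} and~\ref{lem:family}. Accept if, for some guess, $(0,m)$ belongs to $\Range$ of the outermost family.
\end{compactenum}
A valid layout of $\calX$ is a valid diagram, and every valid diagram gives a valid layout for one of the $O(nk)$ guesses. Correctness thus follows from Lemmas~\ref{lem:valid} and~\ref{lem:cut}. Each guess takes polynomial time apart from $O(n)$ applications of Lemma~\ref{lem:family}. For a normal partial representation we have $\tau=1$.
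\end{proof}

\section{Helly Circular-Arc Graphs}

For Helly representations we use clique points and their regions, as in~\cite{Gav,FRSZ}. The following criterion is implicit in~\cite{FRSZ}.

\begin{lemma}\label{lem:cp}
$\calR'$ has a Helly extension if and only if the maximal cliques $K$ of $G$ can be given distinct points $\cp(K)$ such that
\begin{compactenum}[\upshape(1)]
\item for $v\in P$, we have $\cp(K)\in I_v$ exactly when $v\in K$, and
\item for each vertex, the points of the cliques containing it are cyclically consecutive.
\end{compactenum}
\end{lemma}

\begin{proof}
In a Helly extension, choose a common point of each maximal clique. By maximality it lies in no other arc, so the points are distinct and satisfy both conditions.

Conversely, draw each missing vertex as an arc that begins and ends at clique points and contains exactly the points of its cliques. Then every clique has a common point. If a new arc meets another arc, then either the other arc contains one of its ends, or it contains the other arc. In both cases they share a clique point, so their vertices are adjacent.
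\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hcar}]
In polynomial time we test that $G$ is a Helly circular-arc graph and find its at most $n$ maximal cliques~\cite{Gav}. Fix one of them, $K_0$. For $p=\cp(K_0)$, try each integer and one point of each cell, subject to~(1), and cut the circle at $p$.

For a vertex $w$, let $S_w$ be the set of maximal cliques containing $w$ if $w\notin K_0$, and the set of those not containing $w$ otherwise. Condition~(2) says that each $S_w$ is consecutive on the line. The orders of the cliques other than $K_0$ with this property, if there are any, are the leaf orders of a PQ-tree that can be built in polynomial time~\cite{BL}. The children of a P-node may be permuted, and those of a Q-node may be reversed. We regard nodes with two children as Q-nodes.

Our sites are the integers and the cells of the line. For each node, from the leaves upwards, we compute the ranges of sites in which its leaves can be placed subject to~(1). Consecutive children may share a cell but not an integer. At a Q-node there are only two orders to try. At a P-node we merge queues, which we choose as follows.

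Each $S_w$ contains all leaves of the P-node, contains none of them, or lies within one child. Otherwise, reversing the subtree or permuting its children would break the consecutivity of $S_w$. Call a child \emph{anchored} if it contains a nonempty set $S_v$ with $v\in P$, and \emph{floating} otherwise.

Let $J_v$ be whichever of $I_v$ and $C_v$ avoids $p$. This open or closed interval contains exactly the clique points of $S_v$. Suppose that a child anchored by $v$ precedes one anchored by $u$. Then a point of $J_v\setminus J_u$ precedes a point of $J_u\setminus J_v$, so $J_v$ has a smaller midpoint than $J_u$. Hence the anchored children form one queue.

All leaves of floating children contain the same set $P_0$ of predrawn vertices. Condition~(1) thus permits the same \emph{region} of points for all of them. Let $A$ be the number of these leaves, and let $\mu=\max\{1,\min\{\tau,\sigma\}\}$.

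If $A\le\mu$, we sort the floating children into queues by their numbers of leaves. This is justified because two floating children with equally many leaves can exchange their points. By~\eqref{eq:partitions}, merging takes time $2^{O(\sqrt\mu)}n^{O(1)}$.

If $A>\mu$, then in any solution one of the $A$ points is not isolated in the region. Suppose otherwise. Since predrawn arcs are closed, each of the points is then the head of some $I_v$ and the tail of some $I_u$ with $u,v\in P_0$. Here $u\ne v$, as these arcs contain $A\ge2$ points. So $A\le\sigma$. The complements $C_v$ that begin at the $A$ points contain none of these points, and are therefore pairwise disjoint. So also $A\le\tau$, a contradiction. We can hence move all floating children, in a fixed order, into a tiny part of the region next to a non-isolated point. A single queue suffices for them.

Both rearrangements permute the children of one node and keep the order at every other node. So if a solution exists, there is one that respects the queues at all P-nodes simultaneously, and the algorithm finds it.
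\end{proof}

\section{Conclusions and Open Problems}

Under ETH, the best possible dependence on the number $k$ of predrawn arcs is $2^{\Theta(\sqrt k)}$, for general and for Helly representations alike. For general representations, long chains are the only obstacle to a polynomial algorithm.

We leave two questions open. First, the chain length appears in the exponent of $n$ in Theorem~\ref{thm:car}. Is \CAR{} fixed-parameter tractable in $\lambda$? Secondly, we have not optimized the polynomial factors. Can a normal partial representation be extended to a circular-arc representation in linear time, as is possible when nothing is predrawn?

\end{document}
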